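# Unfolding of Thick Plane Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider simple closed plane curves of fixed length whose reach is bounded from below. We construct a continuous flow that takes every such curve to the round circle, while its reach strictly increases and its maximal curvature strictly decreases. It follows that every nonempty sublevel set of the ropelength of plane curves is contractible, and that the circle is the only local minimum. This settles the one-dimensional case of Nabutovsky's problem on thick knots of codimension one. The main tool is a maximum principle for a stress function that is convex on both sides of the curve and jumps across it.

## 1 Introduction

A closed rope lying on a table can slide, but it cannot stretch, bend too sharply or pass through itself. We show that it can always be made round, by a motion that depends continuously on its initial shape.

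**Definition 1.1.** The *reach* $\tau$ of a simple closed curve $\gamma\subset\mathbb R^2$ is the supremum of the $r$ such that every point at distance less than $r$ from $\gamma$ has a unique nearest point on $\gamma$ [6]. The *ropelength* of $\gamma$ is its length divided by $\tau$. A *thick knot* is a connected component of a sublevel set of the ropelength, in the space of simple closed $C^{1,1}$ curves up to similarity, with the $C^1$ topology. It is *trivial* if it contains the circle.

Nabutovsky [8] introduced this notion for $n$-spheres in $\mathbb R^{n+1}$, with $\mathrm{vol}^{1/n}$ in place of the length. He proved that non-trivial thick knots exist for $n\ge5$, and Lishak and Nabutovsky [7] did so for $n=4$. They remark in [7] that one expects no non-trivial thick knots in the plane, but that they know of no proof. Closely related models do lock, for instance thick links in space [5] and plane knot diagrams with a unit disc in each region [1].

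Section 2 describes the reach by two constraints, one on the curvature and one on the chords between distant points. In Section 3 we show that, for every curve other than the circle, a single first-order variation strictly relaxes both (Proposition 3.2).

The closest earlier work is the carpenter's rule theorem of Connelly, Demaine and Rote [4], and its extension to rectifiable curves by Pardon [10]. They convexify a curve without shortening any chord. By Lemma 2.1 below, such a motion cannot decrease the reach. However, Pardon's motion is obtained by extracting subsequences, and his theorem gives neither continuity in the initial curve nor a strict gain in reach.

We do not use these theorems, but we borrow their scheme of proof: duality, a Maxwell–Cremona lifting and a maximum principle. Describing critical thick curves by forces on contact chords and on arcs of maximal curvature is due to Cantarella, Fu, Kusner and Sullivan [3]. The new point is that the curvature constraint makes the lifting discontinuous, with a jump whose sign is compatible with the maximum principle.

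In Section 4 we assemble these variations into a flow, in the manner of the pseudo-gradient fields of Palais [9]. This takes some care because the reach is not continuous in the $C^1$ topology. The flow is our main result (Theorem 4.2). It shows that all thick knots in the plane are trivial and, more strongly, that the sublevel sets are contractible (Corollary 4.3).

## 2 Reach of a Closed Plane Curve

We identify $\mathbb R^2$ with $\mathbb C$ and normalize all lengths to $2\pi$. Let $B$ be the Banach space of continuous $2\pi$-periodic real functions with mean zero, under the supremum norm. Put $\theta_\circ(s)=s$ and $\mathcal A=\theta_\circ+B$. For $\theta\in\mathcal A$, define
$$\gamma_\theta(s)=\int_0^s e^{i\theta},\qquad F(\theta)=\gamma_\theta(2\pi),\qquad \ell_{s,s'}(\theta)=|\gamma_\theta(s')-\gamma_\theta(s)|,\qquad \delta(\theta)=\|\theta-\theta_\circ\|_\infty .$$
We write $d(s,s')$ for the distance in $\mathbb R/2\pi\mathbb Z$.

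Let $\mathcal X\subset\mathcal A$ be the set of Lipschitz $\theta$ such that $F(\theta)=0$ and the closed curve $\gamma_\theta$ is simple. These curves are oriented counterclockwise. Denote by $K(\theta)=\operatorname{Lip}\theta$ the maximal absolute curvature and by $\tau(\theta)$ the reach, and let $\mathcal X_r=\{\theta\in\mathcal X:\tau(\theta)\ge r\}$. Since $\theta'$ has mean $1$, we have $K\ge1$, with equality only for the circle $\theta_\circ$.

The maps $\theta\mapsto\theta(\cdot+a)-a$ and $\theta\mapsto-\theta(-\,\cdot)$ generate a continuous action of $G=O(2)$ on $\mathcal A$ by affine isometries. The quotient $\mathcal X/G$ is the space of Definition 1.1, and the sublevel sets of the ropelength are the sets $\mathcal X_r/G$.

**Lemma 2.1** ([2, Theorem 1]). *The reach of a closed set $A\subset\mathbb R^N$ with intrinsic distance $d_A$ is the supremum of the $r>0$ such that, for all $x,y\in A$,*
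$$|x-y|<2r\ \Longrightarrow\ d_A(x,y)\le 2r\arcsin\frac{|x-y|}{2r}.$$

For curves, this condition splits into a local part and a global part.

**Proposition 2.2.** *Let $r>0$, and let $\theta\in\mathcal A$ be Lipschitz with $F(\theta)=0$. If $K\le1/r$, then*
$$\ell_{s,s'}\ge 2r\sin\frac{d(s,s')}{2r}\qquad\text{whenever } d(s,s')\le\pi r. \tag{1}$$
*Moreover, $\theta\in\mathcal X_r$ if and only if*
$$K\le 1/r\qquad\text{and}\qquad \ell_{s,s'}\ge2r\ \text{ whenever } d(s,s')\ge\pi r. \tag{2}$$
*Each $\mathcal X_r$ is compact, and every compact subset of $\mathcal X$ on which $K$ is bounded lies in some $\mathcal X_r$.*

The proof is in Appendix A.1. In particular, $0<\tau\le1/K\le1$, and $\tau$ is upper semicontinuous on $\mathcal X$. The function $K$ is lower semicontinuous.

We also use Federer's characterization [6, Theorem 4.18], by which the two open discs of radius $\tau$ tangent to $\gamma=\gamma_\theta$ at any point are disjoint from $\gamma$. Hence, with $\nu=i\gamma'$ the inner normal, the map
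$$X(s,r)=\gamma(s)+r\nu(s),\qquad s\in\mathbb R/2\pi\mathbb Z,\quad |r|<\tau, \tag{3}$$
is a homeomorphism onto the open $\tau$-neighborhood of $\gamma$. It also follows that a chord normal to $\gamma$ at one of its ends has length at least $2\tau$.

**Definition 2.3.** A *strut* of $\theta\in\mathcal X$ is a pair $e=(s,s')$, with $s<s'<s+2\pi$, whose chord has length $2\tau$ and is normal to $\gamma$ at both ends. Pairs that differ by a common multiple of $2\pi$ are identified.

The struts form a compact set $S$, possibly empty. The chord of a strut consists of two normal segments of length $\tau$, and it meets $\gamma$ only at its ends. Struts behave well under limits, although the reach is discontinuous.

**Lemma 2.4.** *If $\theta_n\to\theta$ in $\mathcal X$ and $e_n$ is a strut of $\theta_n$, then a subsequence of $(e_n)$ converges to a strut of $\theta$.*

This is proved in Appendix A.2.

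## 3 Infinitesimal Unfolding

Throughout this section, $\theta\in\mathcal X$ is fixed. We denote by $D$ and $E$ the bounded and unbounded components of $\mathbb C\setminus\gamma$.

### 3.1 Admissible Directions

For a strut $e=(s,s')$, let $I_e=[s,s']$, let $n_e$ be the unit vector from $\gamma(s)$ to $\gamma(s')$, and put
$$h_e(x)=\langle -in_e,\,x-\gamma(s)\rangle .$$
This is the signed distance to the line of the chord, positive on its right. It vanishes at both ends of the chord. For Lipschitz $v\in B$, integration by parts therefore gives
$$D\ell_e(\theta)v=\int_{I_e}\langle n_e,i\gamma'\rangle\,v=-\int_{I_e}h_e(\gamma)\,v',\qquad DF(\theta)v=-i\int_0^{2\pi}\gamma\,v' . \tag{4}$$

**Definition 3.1.** Let $c\ge0$. A function $v\in B$ is *$c$-admissible* at $\theta$ if $DF(\theta)v=0$ and

- (A1) $\operatorname{Lip}(\theta+v)\le K(\theta)-c$;
- (A2) $D\ell_e(\theta)v\ge c$ for every strut $e$ of $\theta$.

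These conditions are convex in the pair $(v,c)$. Condition (A1) bounds the curvature of the target $\theta+v$ along the whole curve. Moving towards this target thus also damps the small oscillations that a $C^1$-close curve may have anywhere.

**Proposition 3.2.** *If $\theta\neq\theta_\circ$, there is a $c$-admissible function at $\theta$ for some $c>0$.*

### 3.2 The Stress Function

The proof of Proposition 3.2 starts from the dual statement.

**Lemma 3.3.** *Suppose that no function is $c$-admissible at $\theta$ with $c>0$. Then there are a finite measure $\omega\ge0$ on $S$ and an affine function $a:\mathbb C\to\mathbb R$, not both zero, such that the continuous function*
$$M(\sigma)=a(\gamma(\sigma))+\int_S\mathbf 1_{I_e}(\sigma)\,h_e(\gamma(\sigma))\,d\omega(e),\qquad\sigma\in\mathbb R/2\pi\mathbb Z,$$
*satisfies*
$$\theta'=-K\ \text{ on }\{M>0\},\qquad \theta'=K\ \text{ on }\{M<0\}. \tag{5}$$

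In mechanical terms, $\omega$ is a contact force and $M$ is a bending moment. For $e\in S$, let $\Gamma_e$ be the Jordan curve that follows $\gamma$ on $I_e$ and returns along the chord. Using winding numbers, we define the *stress function* on $\mathbb C\setminus\gamma$ by
$$u(x)=\mathbf 1_D(x)\,a(x)+\int_S\operatorname{ind}(\Gamma_e,x)\,h_e(x)\,d\omega(e). \tag{6}$$
The integrand is taken to be $0$ when $x$ lies on the chord of $e$. We call *half-collar* a set $X(J\times(0,\tau))$ or $X(J\times(-\tau,0))$, where $J$ is an open interval of length $\tau$.

**Lemma 3.4.** *The function $u$ has the following properties.*

1. *It is locally convex on $\mathbb C\setminus\gamma$, and it vanishes outside the convex hull of $\gamma$.*
2. *On each half-collar, it is the restriction of a convex function on $\mathbb C$.*
3. *Its continuous extensions $u^+$ to $\overline D$ and $u^-$ to $\overline E$ satisfy $(u^+-u^-)\circ\gamma=M$.*
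4. *It is not identically zero.*

The two lemmas combine as follows. A positive maximum of $u$ would have to be attained on the curve, on the side where $u$ is larger. By (5), that side contains a piece of the tangent line, along which $u$ is convex. After a strictly convex perturbation, this is a contradiction. Hence $u\le0$, which forces $u=0$ on $E$ and then forces $\gamma$ to be convex. Convex curves are treated directly. The full proofs are in Appendices B.1–B.3.

## 4 The Unfolding Flow

### 4.1 Construction of the Flow

Proposition 3.2 and Lemma 2.4 give admissible directions on a neighborhood of each non-round curve. Near the circle, we aim at the circle itself. Gluing these choices gives the following field, constructed in Appendix B.4.

**Proposition 4.1.** *There are a $G$-invariant open set $\mathcal U$ with $\mathcal X\subset\mathcal U\subset\mathcal A$, a locally Lipschitz $G$-equivariant map $V:\mathcal U\to B$, a continuous function $c:\mathcal U\to(0,\infty)$ and a number $\varepsilon>0$ such that:*

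1. *$DF(\theta)V(\theta)=0$ for all $\theta\in\mathcal U$;*
2. *the function $W(\theta)=\theta+V(\theta)$ is smooth, and each of its derivatives is bounded locally uniformly in $\theta\in\mathcal U$;*
3. *$V(\theta)$ is $c(\theta)\delta(\theta)$-admissible at every $\theta\in\mathcal X$;*
4. *$\|W(\theta)-\theta_\circ\|_{C^1}\le\delta(\theta)/2$ for every $\theta\in\mathcal X$ with $\delta(\theta)<\varepsilon$.*

Integrating $V$ gives the main result.

**Theorem 4.2.** *There is a continuous $G$-equivariant semiflow $\Phi:[0,\infty)\times\mathcal X\to\mathcal X$ that fixes the circle and has the following properties.*

1. *For every $\theta\ne\theta_\circ$, the reach $\tau(\Phi_t\theta)$ is strictly increasing in $t$, and the maximal curvature $K(\Phi_t\theta)$ is strictly decreasing.*
2. *For every $r\in(0,1]$ there is a constant $C_r$ such that $\operatorname{Lip}(\Phi_t\theta-\theta_\circ)\le C_r\,e^{-t/2}$ for all $\theta\in\mathcal X_r$ and $t\ge0$.*
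3. *Every orbit is continuous for the $C^{1,1}$ norm on curves. A curve of class $C^k$, with $2\le k\le\infty$, remains of class $C^k$.*

The curvature decreases because of (A1). Once this is known, the reach can be stopped from increasing only by a strut, and struts lengthen because of (A2). The details are in Appendix B.5.

### 4.2 Topology of the Sublevel Sets

**Corollary 4.3.** *For every $r\in(0,1]$, the spaces $\mathcal X_r$ and $\mathcal X_r/G$ strongly deformation retract onto the circle. In particular, every thick knot in the plane is trivial. The circle is the only local minimum of the ropelength, even for the $C^{1,1}$ norm.*

*Proof.* Put $H(\lambda,\theta)=\Phi_{\lambda/(1-\lambda)}\theta$ for $0\le\lambda<1$, and $H(1,\theta)=\theta_\circ$. By Theorem 4.2(1), $H$ preserves $\mathcal X_r$. By Theorem 4.2(2), it is continuous at $\lambda=1$. It is equivariant, so it descends to the quotient. The last assertion follows from parts (1) and (3) of the theorem. ∎

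The same flow applies when only the curvature is constrained.

**Corollary 4.4.** *For every $K_0\ge1$, the space $\{\theta\in\mathcal X:K(\theta)\le K_0\}$ is path-connected, and all its homotopy groups vanish.*

*Proof.* By Proposition 2.2, a compact subset of this space lies in some $\mathcal X_r$. The homotopy $H$ contracts it without increasing $K$. ∎

## 5 Conclusion

A lower bound on the reach never locks a closed plane curve of fixed length, nor any continuous family of such curves. The constants $C_r$ come from compactness and are not explicit. The proof encodes the stress in a scalar function, which is specific to the plane, and it says nothing about thick spheres in $\mathbb R^3$ or $\mathbb R^4$.

## A Intermediate Results

### A.1 Characterization of the Reach

We prove Proposition 2.2, writing $d=d(s,s')$ and $\ell=\ell_{s,s'}$. Suppose that $K\le1/r$ and $d\le\pi r$. Projecting the chord onto the tangent at the midpoint of the shorter arc gives
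$$\ell\ge\int_{-d/2}^{d/2}\cos(\sigma/r)\,d\sigma,$$
which is (1).

Suppose that (2) holds. Then the curve is simple, by (1) and (2). A pair with $\ell<2r$ has $d<\pi r$, so $d\le2r\arcsin(\ell/2r)$ by (1). Lemma 2.1 gives $\tau\ge r$.

Conversely, let $\theta\in\mathcal X_r$. The quantity $2r\arcsin(\ell/2r)$ is continuous and non-increasing in $r$, so the implication of Lemma 2.1 holds for $r$ itself. Thus $\ell<2r$ implies $d<\pi r$, which is the second half of (2). It also implies $\ell\ge2r\sin(d/2r)$. For an arc of length $d\to0$ centered at a point $\sigma$ where $\theta$ is differentiable,
$$\ell=d-\frac{\theta'(\sigma)^2}{24}d^3+o(d^3).$$
Comparing the two gives $|\theta'(\sigma)|\le1/r$.

Conditions (2) and $F=0$ are closed under uniform convergence, so $\mathcal X_r$ is compact by the Arzelà–Ascoli theorem.

Finally, take a compact subset of $\mathcal X$ on which $K\le K_0$. By (1), we have $\ell\ge2d/\pi$ when $d\le\pi/K_0$. By compactness, $\ell$ has a positive lower bound on the pairs with $d\ge\pi/K_0$. Hence (2) holds on the whole subset for small $r$. ∎

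### A.2 Limits of Struts

We prove Lemma 2.4. If a chord is normal to the curve at one end, then the angle function oscillates by at least $\pi/2$ on each of the two arcs that the chord subtends. The functions $\theta_n$ are equicontinuous, so the two parameters of $e_n$ stay at a distance bounded from below.

A subsequence therefore converges to a pair of distinct parameters, whose chord is normal to $\gamma_\theta$ at both ends. The length of this chord is at least $2\tau(\theta)$. It is also the limit of $2\tau(\theta_n)$, which is at most $2\tau(\theta)$ by upper semicontinuity. ∎

## B Technical Proofs

### B.1 Duality

We prove Lemma 3.3. For $k\in L^\infty(\mathbb R/2\pi\mathbb Z)$, define $\Lambda k\in C(S)$ and $Ak\in\mathbb R\times\mathbb C$ by
$$(\Lambda k)(e)=-\int_{I_e}h_e(\gamma)(k-\theta'),\qquad Ak=\int_0^{2\pi}(k-\theta')\,(1,\gamma).$$
Suppose that $\|k\|_\infty<K$, $Ak=0$ and $\Lambda k>0$ on $S$. By (4), the primitive of $k-\theta'$ with mean zero is then $c$-admissible for some $c>0$. So, by hypothesis, the convex set
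$$\mathcal C=\{(\Lambda k-p,\ Ak):\ \|k\|_\infty<K,\ p\in C(S),\ p>0\}$$
does not contain $0$. When $S$ is empty, $C(S)=\{0\}$ and the condition $p>0$ is vacuous.

The linear part of $A$ is onto, because $\gamma$ is not contained in a line. The condition $p>0$ is open. Hence $\mathcal C$ is open. The Hahn–Banach and Riesz theorems give a signed measure $\omega$ and an affine function $a$, not both zero, such that
$$\int_S(\Lambda k-p)\,d\omega-\int_0^{2\pi}a(\gamma)(k-\theta')\le0$$
for all $k$ and $p$ as above.

Multiplying $p$ by a large constant shows that $\omega\ge0$. Letting $p\to0$ gives $\int M\theta'\le\int Mk$ whenever $\|k\|_\infty<K$. Hence $\int M\theta'\le-K\int|M|$. Since $|\theta'|\le K$, this gives (5) almost everywhere.

The function $M$ is continuous because $h_e\circ\gamma$ vanishes at the ends of $I_e$. The two sets in (5) are therefore open, and (5) holds at all their points. ∎

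### B.2 Convexity of the Stress Function

We prove Lemma 3.4. Write $u_e=\operatorname{ind}(\Gamma_e,\cdot)\,h_e$. The curve $\Gamma_e$ runs along its chord in the direction $-n_e$. Its winding number is thus larger by one on the side of the chord where $h_e>0$.

Let $N$ be either an open disc disjoint from $\gamma$ or a half-collar. We claim that, for some $j\in\{-1,0,1\}$,
$$u_e=j\,h_e\ \text{ on }N\qquad\text{or}\qquad u_e=j\,h_e+\max(h_e,0)\ \text{ on }N. \tag{7}$$
If the chord misses $N$, then the winding number is constant on $N$ and the first formula holds. If $N$ is a disc met by the chord, then the chord crosses it entirely and the second formula holds.

It remains to consider a half-collar over $J$ that is met by the chord. The ends of the chord are $2\tau$ apart, so exactly one of them has its parameter $s_1$ in $J$. In the coordinates (3), the chord meets $N$ in the segment $\{\sigma=s_1\}$, which cuts $N$ into two connected parts. We have $h_e(x)=\pm\langle\gamma'(s_1),x-\gamma(s_1)\rangle$, so
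$$\partial_\sigma\,h_e(X(\sigma,r))=\pm\bigl(1-r\theta'(\sigma)\bigr)\cos\bigl(\theta(\sigma)-\theta(s_1)\bigr).$$
This has constant sign, since $|r|K<1$ and $|\theta(\sigma)-\theta(s_1)|\le K\tau\le1$. The two parts are therefore $N\cap\{h_e>0\}$ and $N\cap\{h_e<0\}$, and the second formula holds.

The integer $j$ and the alternative in (7) depend measurably on $e$. Both right-hand sides are convex on $\mathbb C$, and they are locally bounded uniformly in $e$. Integrating in $e$ gives the convexity assertions in parts 1 and 2. All the winding numbers vanish outside the convex hull of $\gamma$, which completes part 1.

When $\gamma$ is crossed from $E$ to $D$, the winding number of $\Gamma_e$ increases by one in the interior of $I_e$ and is unchanged outside $I_e$. This gives part 3.

By (7), the Laplacian of $u_e$ on $\mathbb C\setminus\gamma$ is the length measure on the chord. Hence $\Delta u$ has total mass $2\tau\,\omega(S)$ on $\mathbb C\setminus\gamma$. If $u$ were identically zero, we would get $\omega=0$ and then $a=0$. This proves part 4. ∎

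### B.3 Existence of an Admissible Direction

We prove Proposition 3.2. Assume that $\theta\ne\theta_\circ$ has no $c$-admissible function with $c>0$, and let $u$ be the stress function (6).

**The stress function is nonpositive.** Suppose that $u>0$ somewhere. Take a large closed disc containing $\gamma$ in its interior. For $\eta>0$, put $\hat u^\pm=u^\pm+\eta|x|^2$. Let $m$ be the largest value taken by $\hat u^+$ or $\hat u^-$ in this disc. For small $\eta$, it is attained at an interior point $p$. The perturbed functions are locally strictly convex off $\gamma$, so $p=\gamma(s)$ for some $s$. Write $\nu=\nu(s)$.

Suppose that $\hat u^+(p)=m$. By Lemma 3.4(2), there is a vector $g$ such that
$$m\ge\hat u^+(x)\ge m+\langle g,x-p\rangle+\eta|x-p|^2\qquad\text{for }x\in\overline D\text{ near }p.$$
Letting $x\to p$ along $\gamma$ in both directions, and along $\nu$, shows that $g=-\lambda\nu$ with $\lambda>0$. Therefore
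$$\langle\nu,x-p\rangle>0\qquad\text{for }x\in\gamma\setminus\{p\}\text{ near }p. \tag{8}$$
In the same way, $\hat u^-(p)=m$ implies
$$\langle\nu,x-p\rangle<0\qquad\text{for }x\in\gamma\setminus\{p\}\text{ near }p. \tag{9}$$

Each possible sign of $M(s)$ now gives a contradiction.

- If $M(s)=0$, then (8) and (9) both hold.
- If $M(s)>0$, then (8) holds, whereas $\theta'=-K$ near $s$ by (5).
- If $M(s)<0$, then (9) holds, whereas $\theta'=K$ near $s$ by (5).

Hence $u\le0$.

**The curve is convex.** A locally convex function that attains its maximum on a connected open set is constant. Since $u$ vanishes far away, we get $u=0$ on $E$. By Lemma 3.4(4) and the same principle, $u<0$ on $D$. In particular $M=u^+\circ\gamma\le0$.

Let $s$ be a point where $\theta$ is differentiable, and put $p=\gamma(s)$. If $M(s)<0$, then $\theta'(s)=K$. If $M(s)=0$, then Lemma 3.4(2) gives a vector $g$ with
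$$0\ge u^+(x)\ge\langle g,x-p\rangle\qquad\text{for }x\in\overline D\text{ near }p.$$
As before, $g=-\lambda\nu(s)$, and $\lambda>0$ because $u<0$ on $D$. So near $p$ the curve lies on the inner side of its tangent, and $\theta'(s)\ge0$. Thus $\theta$ is non-decreasing and $\gamma$ is convex.

**Convex curves without struts.** In this case $\omega=0$ and $M=a\circ\gamma$, with $a<0$ on $D$. The set $\gamma\cap\{a=0\}$ is empty, a point or a segment. The rest of $\gamma$ has constant curvature $K$ and total turning $2\pi$, so it closes up into a full circle. This contradicts $\theta\ne\theta_\circ$.

**Convex curves with a strut.** Let $e=(s,s')$ be any strut. The tangents at its ends are parallel and neither of its two arcs is straight, so $\theta(s')-\theta(s)=\pi$. Hence
$$2\tau=\int_s^{s'}\sin(\theta-\theta(s))\ \ge\ \frac1K\int_s^{s'}\sin(\theta-\theta(s))\,\theta'=\frac2K\ \ge\ 2\tau .$$
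Equality holds throughout, and the same is true on the other arc. So $\gamma$ consists of two semicircles of radius $\rho=1/K<1$, joined by two segments of length $\pi(1-\rho)$. Every strut joins these two segments perpendicularly.

Take $v=\theta_\circ-\theta$. This function has period $\pi$, while $e^{i\theta}$ changes sign under a shift by $\pi$. Hence $DF(\theta)v=0$. Also $\operatorname{Lip}(\theta+v)=1<K$.

For a strut $e$, the arc over $I_e$ consists of a semicircle and two segments of a common length $b\le\pi(1-\rho)$. We compute
$$\int_{I_e}h_e(\gamma)\,\theta'=\pi b+2\rho,\qquad\int_{I_e}h_e(\gamma)=b^2+\rho(\pi b+2\rho).$$
By (4),
$$D\ell_e(\theta)v=(1-\rho)(\pi b+2\rho)-b^2\ \ge\ 2\rho(1-\rho)>0 .$$
So $v$ is $c$-admissible for some $c>0$, a contradiction. ∎

### B.4 The Vector Field

We prove Proposition 4.1.

**Local fields.** Let $\theta_0\in\mathcal X$. By (4), the map $DF(\theta_0):B\to\mathbb C$ is onto. Choose a two-dimensional space $Y\subset B$ of smooth functions on which it is bijective. Given a smooth $\tilde\theta\in\mathcal A$, define on a small ball around $\theta_0$
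$$V_0(\theta)=\tilde\theta-\theta+y(\theta),$$
where $y(\theta)\in Y$ is determined by the condition $DF(\theta)V_0(\theta)=0$. This field is Lipschitz and has properties 1 and 2. We now choose $\tilde\theta$ and the ball so that it has property 3 with a constant $c_0>0$.

**Away from the circle.** Let $\theta_0\ne\theta_\circ$, and let $v$ be $c_1$-admissible at $\theta_0$ with $c_1>0$. Take for $\tilde\theta$ a mollification of $\theta_0+v$. Its Lipschitz constant is at most $K(\theta_0)-c_1$. As the scale of the mollification tends to zero, $y(\theta_0)\to0$ in $Y$ and $V_0(\theta_0)\to v$ in $B$. We can therefore fix $\tilde\theta$ so that $V_0(\theta_0)$ is $c_1/2$-admissible.

Then $V_0(\theta)$ is $c_1/4$-admissible at all $\theta\in\mathcal X$ near $\theta_0$. For (A1), this follows from the continuity of $y$ and the lower semicontinuity of $K$. For (A2), it follows from Lemma 2.4 and the joint continuity of $D\ell_{s,s'}(\theta)V_0(\theta)$ in $(s,s',\theta)$. Since $\delta$ is bounded on the ball, property 3 holds.

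**Near the circle.** For $\theta_0=\theta_\circ$, take $\tilde\theta=\theta_\circ$ and $Y=\operatorname{span}(\cos,\sin)$. The resulting field $V_\circ$ is $G$-equivariant. Let $\theta\in\mathcal X$, with $\delta=\delta(\theta)$ small. Since $F(\theta)=F(\theta_\circ)=0$, Taylor's formula gives $DF(\theta)(\theta_\circ-\theta)=O(\delta^2)$. Hence $\|y(\theta)\|_{C^1}=O(\delta^2)$, which gives property 4.

The function $\theta-\theta_\circ$ is periodic, has mean zero and has derivative at most $K-1$. Thus $\delta\le2\pi(K-1)$. It follows that
$$\operatorname{Lip}(\theta+V_\circ(\theta))\le1+O(\delta^2)\le K-\frac{\delta}{2\pi}+O(\delta^2),\qquad 1-\tau\ge1-\frac1K\ge\frac\delta8 .$$

Let $e=(s,s')$ be a strut of $\theta$. The difference $\theta(s')-\theta(s)$ is a multiple of $\pi$, and $\theta$ oscillates by at least $\pi/2$ on both arcs. For small $\delta$, this forces $\theta(s')-\theta(s)=\pi$. So $|s'-s-\pi|\le2\delta$ and $\ell_e(\theta_\circ)=2-O(\delta^2)$. Taylor's formula, which is uniform over such pairs, gives
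$$D\ell_e(\theta)V_\circ(\theta)=\ell_e(\theta_\circ)-\ell_e(\theta)+O(\delta^2)=2-2\tau+O(\delta^2)\ge\frac\delta4-O(\delta^2).$$
Hence there is $\varepsilon>0$ such that $V_\circ$ has properties 3 and 4, with $c_0=1/8$, on the ball of radius $2\varepsilon$ around $\theta_\circ$.

**Gluing.** Cover $\mathcal X$ by this ball and by the balls chosen above around the points with $\delta\ge2\varepsilon$, each shrunk to radius at most $\varepsilon$. Their union $\mathcal U_1$ is a metric space. It therefore carries a locally finite, locally Lipschitz partition of unity $(\chi_j)$ subordinate to this cover.

Put $V_1=\sum\chi_jV_j$ and $c_*=\sum\chi_jc_j$, where $V_j$ and $c_j$ are the local fields and constants. Properties 1–3 are preserved by convex combinations. We have $V_1=V_\circ$ on $\{\delta<\varepsilon\}$, so property 4 is preserved as well.

Finally, let $\mathcal U=\bigcap_{g\in G}g\,\mathcal U_1$, which is open because $G$ is compact. Average with respect to the Haar probability measure:
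$$V(\theta)=\int_Gg^{-1}V_1(g\theta)\,dg,\qquad c(\theta)=\int_Gc_*(g\theta)\,dg .$$
Here $G$ acts on $B$ through the linear parts of its action on $\mathcal A$. The field $V$ is equivariant, and it is locally Lipschitz because the orbits of $G$ are compact. Properties 1–4 are convex and $G$-invariant, so they still hold. ∎

### B.5 Monotonicity and Convergence

We prove Theorem 4.2. Let $\theta_t=\Phi_t\theta_0$ be the maximal solution in $\mathcal U$ of $\dot\theta_t=V(\theta_t)$, with $\theta_0\in\mathcal X$. The circle is stationary by property 4. Assume that $\theta_0\ne\theta_\circ$. By uniqueness of solutions, the continuous function $m(t)=c(\theta_t)\delta(\theta_t)$ is then positive.

Property 1 gives $F(\theta_t)=0$. Since $V(\theta)=W(\theta)-\theta$, we have
$$\theta_t=e^{-t}\theta_0+\int_0^te^{-(t-t')}W(\theta_{t'})\,dt'. \tag{10}$$
By property 2, $\theta_t$ is Lipschitz and has the regularity stated in part 3 of the theorem. Simplicity is an open condition in $C^1$, so the solution stays in $\mathcal X$ on a maximal interval $[0,T)$ with $T>0$. We work on this interval, and we write $K_t=K(\theta_t)$ and $\tau_t=\tau(\theta_t)$.

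**Curvature.** The function $K_t$ is lower semicontinuous and locally bounded. By (10) and (A1),
$$K_t\le z(t):=e^{-t}K_0+\int_0^te^{-(t-t')}\bigl(K_{t'}-m(t')\bigr)\,dt' .$$
Almost everywhere, $z'=K_t-z-m\le-m$. Hence
$$K_t\le K_0-\int_0^tm. \tag{11}$$

**Reach.** Fix $0<r_0<\tau_0$ and put
$$r(t)=r_0+\frac{\tau_0^2}{4}\int_0^tm .$$
By (11) and $1/K_0\ge\tau_0$, we have $1/K_t\ge\tau_0+\tau_0^2\int_0^tm>r(t)$. We claim that
$$\ell_{s,s'}(\theta_t)>2r(t)\qquad\text{whenever } d(s,s')\ge\pi r(t). \tag{12}$$
At $t=0$, this follows from (1) and (2) with $r=\tau_0$, because $\sin(\pi x/2)>x$ for $0<x<1$.

Suppose that (12) first fails at a time $t_1>0$. Since $r$ is increasing, the weak form of (12) holds at $t_1$, with equality for some pair $e=(s,s')$. By (2), $\tau_{t_1}\ge r(t_1)$. By (1), a pair with $d=\pi r(t_1)$ has a chord of length at least
$$\frac2{K_{t_1}}\sin\frac{\pi K_{t_1}r(t_1)}2>2r(t_1).$$
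So $d(s,s')>\pi r(t_1)$, and $e$ is a local minimum of the chord length. Its chord is thus normal to the curve at both ends, which gives $2r(t_1)\ge2\tau_{t_1}$. Hence $e$ is a strut of $\theta_{t_1}$. By (A2),
$$\frac{d}{dt}\Big|_{t=t_1}\bigl(\ell_e(\theta_t)-2r(t)\bigr)\ge\Bigl(1-\frac{\tau_0^2}2\Bigr)m(t_1)>0 .$$
This is impossible, because that function is positive before $t_1$ and vanishes at $t_1$. So (12) holds.

Applying (2) and letting $r_0\to\tau_0$, we obtain
$$\tau_t\ge\tau_0+\frac{\tau_0^2}4\int_0^tm. \tag{13}$$
The orbit therefore stays in the compact set $\mathcal X_{\tau_0}\subset\mathcal U$, so $T=\infty$. The semiflow is continuous and equivariant because $V$ is locally Lipschitz and equivariant. Inequalities (11) and (13), applied from every starting time, prove part 1.

**Convergence.** Let $\theta_0\in\mathcal X_r$, and let $c_r>0$ be the minimum of $c$ on $\mathcal X_r$. Since $1\le K_t\le1/r$, inequality (11) gives
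$$\int_0^\infty\delta(\theta_t)\,dt<\frac1{rc_r}.$$
Hence $\delta(\theta_{t_0})<\varepsilon$ for some $t_0\le1/(rc_r\varepsilon)$.

Put $\varphi_t=\theta_t-\theta_\circ$, so that $\dot\varphi_t=-\varphi_t+(W(\theta_t)-\theta_\circ)$. By property 4, the upper right derivative of $\delta(\theta_t)$ is at most $-\delta(\theta_t)/2$ as long as $\delta(\theta_t)<\varepsilon$. Thus $\delta(\theta_t)\le\varepsilon e^{-(t-t_0)/2}$ for all $t\ge t_0$. Using property 4 once more,
$$\operatorname{Lip}\varphi_t\le e^{-(t-t_0)}\operatorname{Lip}\varphi_{t_0}+\frac12\int_{t_0}^te^{-(t-t')}\delta(\theta_{t'})\,dt'\le\Bigl(1+\frac1r+\varepsilon\Bigr)e^{-(t-t_0)/2}.$$
Before $t_0$, we have $\operatorname{Lip}\varphi_t\le1+1/r$. Since $t_0$ is bounded in terms of $r$ alone, part 2 follows. ∎
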